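\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scal}{\operatorname{sc}}
\newcommand{\hn}{\widehat\nabla}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title[Positivity of quasi-local energy with anti-de Sitter reference]{Positivity and minimizing properties of quasi-local energy with anti-de Sitter reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This article proves positivity and rigidity for the Chen--Wang--Yau quasi-local energy with anti-de Sitter (AdS) reference. We assume the dominant energy condition and one explicit inequality on the surface. The enclosed data need not be time-symmetric, and the isometric embedding need not lie in a static slice. It follows that convex surfaces around the observer in the AdS spacetime, static or not, are local minima of their own energy. For star-shaped surfaces in a static slice, the convexity threshold in the theorem is sharp. The examples showing this also disprove the conjecture of Shi and Tam on the hyperbolic Brown--York mass, even for round spheres. Finally, the local minimum theorem of Chen, Wang and Yau for spherically symmetric data is shown to fail without the symmetry.
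\end{abstract}
\maketitle

\section{Introduction}
In \cite{CWY}, Chen, Wang and Yau extended the Wang--Yau quasi-local energy \cite{WY} to the de Sitter (dS) and anti-de Sitter (AdS) references. For the Minkowski reference, the central fact is that the energy of an admissible isometric embedding is non-negative under the dominant energy condition. The proof uses Jang's equation, which turns into a coupled system once the static potential is non-constant. To our knowledge, no positivity theorem allowing a non-constant time function has been available for the AdS reference. We prove one here by a different method, and we determine several limits on what can be true.

We begin with the definition. In a static chart, the reference metric is $-\Omega^2dt^2+g_0$. Here $g_0$ is the metric of $\mathbb H^3$ ($\kappa=-1$) or of the open hemisphere ($\kappa=1$), and $\Omega$ is $\cosh d$ or $\cos d$, where $d$ is the distance to a point called the \emph{center}. Since the energy is invariant under isometries of the reference, the observer is always taken to be $T=\frac{\partial}{\partial t}$.

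Let $\Sigma$ be a spacelike 2-sphere in a spacetime $N$, with induced metric $\sigma$, spacelike mean curvature vector $H$, and connection one-form $\alpha_H$ in mean curvature gauge. Let $X=(\tau,\widehat X)$ be an isometric embedding of $\sigma$ into the reference. Its projection $\widehat\Sigma$ to the static slice is assumed to be embedded, with mean curvature $\widehat H$. Set
\[A=\Omega\sqrt{1+\Omega^2|\nabla\tau|^2},\qquad B=\dv(\Omega^2\nabla\tau).\]
The quasi-local energy of \cite{CWY} is given by
\begin{equation}\label{energy}
8\pi E(\Sigma,X)=\int\Omega\widehat H\,d\widehat\Sigma-\int\Big[\sqrt{A^2|H|^2+B^2}-B\sinh^{-1}\frac{B}{A|H|}-\alpha_H(\Omega^2\nabla\tau)\Big]d\Sigma .
\end{equation}
If $\tau=0$, we write $H_0=\widehat H$, and the right hand side is $\int\Omega(H_0-|H|)\,d\Sigma$.

Two minimizing properties are proved in \cite{CWY}; see \cite{MTX,CWY2} for the Minkowski case. For a convex surface in the static slice, the second variation of its own energy is non-negative \cite[Theorem 6.2]{CWY}. This was extended to other static references in \cite{CWWY}. For data with $\alpha_H=0$ and $|H|\le H_0$, there is a critical point in $\mathbb H^3$, and its second variation is non-negative if the data are spherically symmetric \cite[Theorem 6.3]{CWY}.

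As for positivity, Shi and Tam \cite{ST}, building on \cite{WY07}, treated the time-symmetric case with $\tau=0$. They proved that $\int\Omega(H_0-H_g)\,d\Sigma\geq0$ if $\Sigma$ bounds a compact 3-manifold with scalar curvature at least $-6$ and boundary mean curvature $H_g>0$, and if $X(\Sigma)\subset\mathbb H^3$ is convex and encloses the center. They conjectured that the last condition is unnecessary; see \cite[Section 1]{ST} and \cite[Section 1]{BLG}. Spinors have been used to prove positivity of other quasi-local expressions with a negative cosmological constant \cite{HMR,Ral}.

Our hypothesis is the pointwise inequality
\begin{equation}\label{adm}
\mu+|\beta|<2c,\qquad c=\min\{\tr h,\ 2\lambda,\ h_{\min}+\lambda\}.
\end{equation}
Here $h$ is the second fundamental form of $X(\Sigma)$ along its outward unit normal $\nu$ orthogonal to $T$, $h_{\min}$ is the least eigenvalue of $h$, and $\lambda=\nu(\log\Omega)$. The function $\mu$ and the one-form $\beta$ compare the reference and physical mean curvatures and connections; see \eqref{mubeta}. For $\tau=0$ they are $H_0-|H|$ and $\alpha_H$. We prove the following.
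\begin{enumerate}
\item For the AdS reference, the dominant energy condition and \eqref{adm} imply $E(\Sigma,X)\ge0$. Equality forces the enclosed data to be AdS data (Theorem \ref{positivity}).
\item A surface in the AdS spacetime with $c>0$, static or not, is a local minimum of its own energy, strict up to isometries. So is every strictly convex surface in the static slice of either reference (Theorems \ref{nonstatic} and \ref{static}).
\item If $\tau=0$ and $h_{\min}+\lambda<0$ somewhere, there are vacuum data with $|H|$ arbitrarily close to $H_0$ and negative energy. The conjecture of Shi and Tam is false, even for round spheres (Theorem \ref{negative} and Corollary \ref{conjecture}).
\item Spherical symmetry cannot be dropped from \cite[Theorem 6.3]{CWY} (Theorem \ref{saddle}).
\end{enumerate}
We do not decide whether the bound on $\mu+|\beta|$ can be omitted when $\widehat\Sigma$ is convex and encloses the center. We also prove no analogue of (1) for the dS reference.

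The proof of (1) uses Witten's identity \cite{Wi,GHW,CMT} on the compact region enclosed by $\Sigma$, as do \cite{HMR,Lott,Ral,Bar}. The known difficulty, discussed in \cite{MY}, is that the boundary term is weighted by the unknown length of the harmonic spinor. We impose a local boundary condition that couples four spinors, for which the resulting error is an explicit quadratic form without derivatives. Boundary conditions coupling several spinors have been used before in scalar curvature geometry, for example in \cite{Br}.

Section 2 collects the geometry of surfaces that we need. The boundary term is computed in Section 3, and positivity is proved in Section 4. Section 5 treats local minima. Sections 6 and 7 contain the counterexamples.

\section{Surfaces in the reference spacetime and admissible embeddings}
Let $C=\R\times\widehat\Sigma$ be the timelike cylinder through $X(\Sigma)$, and let $\nu$ be its outward unit normal. Let $n$ be the future unit normal of $X(\Sigma)$ in $C$. Denote the reference connection by $D$. For an orthonormal frame $e_1,e_2$ of $\Sigma$, set
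\[h_{ab}=\langle D_a\nu,e_b\rangle,\qquad \alpha_0(e_a)=\langle D_a\nu,n\rangle,\qquad\lambda=\nu(\log\Omega).\]
We have $T=An+T^\top$ with $T^\top=-\Omega^2\nabla\tau$, so the Killing equation gives $\langle D_an,e_a\rangle=B/A$. Since $D_T\nu=\lambda T$ and the second fundamental form of $C$ is symmetric,
\begin{equation}\label{cylinder}
A\,\alpha_0(e_a)+h(e_a,T^\top)=\lambda\langle e_a,T^\top\rangle .
\end{equation}

On the physical side, let $e_3,e_4$ be the canonical normal frame of \cite{WY}. It is the orthonormal frame with $e_4$ future timelike and
\[-\langle H,e_4\rangle=B/A,\qquad-\langle H,e_3\rangle=\sqrt{|H|^2+B^2/A^2}.\]
With $\alpha=\langle\nabla^N_{(\cdot)}e_3,e_4\rangle$, define
\begin{equation}\label{mubeta}
\mu=\tr h+\langle H,e_3\rangle,\qquad\beta=\alpha-\alpha_0 .
\end{equation}
One-forms on $\Sigma$ are identified with tangent vectors.

\begin{lemma}\label{gauge}
We have $8\pi E(\Sigma,X)=-\int_\Sigma\langle\mu n+\beta,T\rangle\,d\Sigma$.
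\end{lemma}
\begin{proof}
By the conservation law \cite[Proposition 3.1]{CWY}, the first integral in \eqref{energy} equals $\int[A\tr h+\alpha_0(T^\top)]\,d\Sigma$. The frame $e_3,e_4$ is the boost of the mean curvature frame by the angle $\varphi=\sinh^{-1}\frac{B}{A|H|}$, so $\alpha=\alpha_H-d\varphi$. After an integration by parts, the second integral equals $\int[-A\langle H,e_3\rangle+\alpha(T^\top)]\,d\Sigma$.
\end{proof}

\begin{definition}
A fill-in of $\Sigma$ is a compact connected orientable spacelike hypersurface $M\subset N$ with $\partial M=\Sigma$, such that the spacelike vector $H$ points inward and the dominant energy condition with cosmological constant $-3$ holds along $M$. The latter means that $(G-3g_N)(V,V')\geq0$ for future causal $V,V'$, where $G$ is the Einstein tensor of $N$.

An isometric embedding $X$ into the AdS spacetime is admissible if \eqref{adm} holds everywhere on $\Sigma$.
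\end{definition}

\begin{remark}\label{examples}\upshape
Let $\hat\sigma$ and $\hat h$ be the fundamental forms of $\widehat\Sigma\subset\mathbb H^3$. Then
\[\sigma=\hat\sigma-\Omega^2d\tau^2,\qquad h=\hat h-\lambda\Omega^2d\tau^2.\]
Suppose $\widehat\Sigma$ is strictly convex and encloses the center, so that $\lambda>0$. If $X(\Sigma)$ has spacelike mean curvature vector, then $\tr h$ has no zeros, and it is positive at a critical point of $\tau$. It follows that $c>0$ if $h>0$, and also if $\Omega|\nabla\tau|\leq1$.

Admissibility is not merely a closeness condition. If $\widehat\Sigma$ is the centered sphere of area $4\pi r^2$, then $c=2r/\sqrt{1+r^2}$ for every $\tau$. For $\tau=0$ and $r\geq1$ we have $H_0\le 2c$, so \eqref{adm} holds for all data with $|\alpha_H|<|H|$.
\end{remark}

The following standard identities are used in Sections 5 and 6. For a surface in the static slice, put
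\[\Pi=(H_0+\lambda)\sigma-h.\]
This tensor has the same eigenvalues as $h+\lambda\sigma$.

\begin{lemma}
Let $U$ be a compact domain in the static slice with boundary $\Sigma$. For a variation $\ell$ of the metric $g_0$, the variations of the scalar curvature and the boundary mean curvature satisfy
\begin{equation}\label{linear}
\int_U\Omega\dot R+\int_\Sigma\Omega\big(2\dot H+\langle h-\lambda\sigma,\ell\rangle\big)=0.
\end{equation}
For a variation of $\Sigma$ inside the static slice,
\begin{equation}\label{first}
\Big(\int_\Sigma\Omega H_0\Big)^{\boldsymbol\cdot}=\int_\Sigma\Big[\dot\Omega H_0+\frac12\Omega\langle\Pi,\dot\sigma\rangle\Big].
\end{equation}
\end{lemma}
\begin{proof}
We have
\[\dot R=\dv\dv\ell-\Delta\tr\ell-2\kappa\tr\ell,\qquad
2\dot H=(d\tr\ell-\dv\ell)(\nu)-\dv_\Sigma\ell(\nu,\cdot)^\top-\langle h,\ell\rangle.\]
Integrating by parts and using $\operatorname{Hess}\Omega=-\kappa\Omega g_0$ gives \eqref{linear}. Taking $\ell$ to be a Lie derivative of $g_0$ gives \eqref{first}.
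\end{proof}

\section{A boundary identity for Killing spinors}
In this section and the next, the reference is the AdS spacetime.

We use the real Clifford algebra with $VV=\langle V,V\rangle$, in signature $(-,+,+,+)$. It is the endomorphism algebra of the real spinor bundle $S$ of rank four. Let $\scal(u)=\frac14\tr u$ be the scalar part of $u$, and let $u\mapsto\bar u$ be the anti-automorphism with $\bar V=-V$ on vectors. The volume element $\gamma$ anticommutes with vectors, and $\gamma^2=-1$, $\bar\gamma=\gamma$.

The bundle $S$ has a parallel symplectic form $\omega$ with $\omega(u\psi,\psi')=\omega(\psi,\bar u\psi')$, such that $\omega(\cdot,V\cdot)$ is an inner product for each future timelike $V$. The connection
\[\hn_V=D_V-\tfrac12V\]
preserves $\omega$ and is flat on the AdS spacetime. It acts on the Clifford algebra by $\hn_Vu=D_Vu-\frac12[V,u]$. A section $\Psi$ of $\operatorname{Hom}(\R^4,S)$ is a row of four spinors, and $\omega(\Psi,\Psi')$ denotes the sum over the four entries.

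\begin{lemma}\label{killing}
Let $w$ be the gradient of $\log\Omega$, and let $K=(1+w)T$. Then $\hn K=0$, $\bar K=-K$ and $K^2=-1$. There is an invertible $\hn$-parallel section $\Phi$ of $\operatorname{Hom}(\R^4,S)$ such that
\begin{equation}\label{trace}
\omega(u\Phi,u'\Phi)=-\scal(\bar uu'K)\quad\text{for all }u,u'.
\end{equation}
\end{lemma}
\begin{proof}
Write $e_0=T/\Omega$ and $F=wT=(\operatorname{grad}\Omega)e_0$. For $V$ tangent to a static slice,
\[D_VT=V(\Omega)e_0=\tfrac12[V,F],\qquad D_VF=VT=\tfrac12[V,T].\]
Moreover, $D_{e_0}T=\operatorname{grad}\Omega=\frac12[e_0,F]$ and $D_{e_0}F=0$. Thus $\hn K=0$. As $K$ is a vector plus a bivector, $\bar K=-K$. Also $K^2=|\operatorname{grad}\Omega|^2-\Omega^2=-1$.

At the center of the slice $t=0$ we have $K=T$. Choose there a basis of $S$ that is orthogonal for $\omega(\cdot,T\cdot)$ and has lengths $\frac12$. Then \eqref{trace} holds at that point, and it is preserved by parallel transport.
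\end{proof}

Identify $TN|_\Sigma$ with the reference tangent bundle along $X$ by means of $dX$, $e_3\mapsto\nu$ and $e_4\mapsto n$. Since $\Sigma$ is simply connected, this identification lifts to spinors. Let $\hn^N_V=\nabla^N_V-\frac12V$, and define
\[Q(\Psi)=\int_\Sigma\omega(\Psi,\nu n\,e_a\hn^N_a\Psi),\qquad Q_0(\Psi,\Psi')=\int_\Sigma\omega(\Psi,\nu n\,e_a\hn_a\Psi').\]
Let $\nabla^\Sigma$ be the spin connection that induces the Levi-Civita connection on $T\Sigma$ and makes $\nu,n$ parallel. The spinorial Gauss formula
\[D_a=\nabla_a^\Sigma+\tfrac12\big(h_{ab}e_b\nu-\langle D_an,e_b\rangle e_bn+\alpha_0(e_a)\nu n\big)\]
gives
\[\nu n\,e_a\hn_a=\nu n\,e_a\nabla_a^\Sigma-\nu n+\tfrac12\big(-(\tr h)n+\tfrac BA\nu+\alpha_0\big).\]
The form $\omega(\cdot,u\,\cdot)$ is symmetric for vectors and bivectors $u$, and antisymmetric for trivectors. Hence $Q_0$ is symmetric. Subtracting this formula from the corresponding one in $N$, we obtain
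\begin{equation}\label{difference}
Q(\Psi)=Q_0(\Psi,\Psi)+\frac12\int_\Sigma\omega\big(\Psi,(\mu n+\beta)\Psi\big).
\end{equation}

We now define the boundary condition. Call an element of the Clifford algebra \emph{tangential} if it lies in the subalgebra generated by $e_1,e_2,n$, and \emph{normal} if it is $\nu$ times a tangential element. The scalar part vanishes on normal elements and on odd elements. Note that $T$ is tangential. The element $\iota=e_1e_2n$ commutes with tangential elements and satisfies $\iota^2=1$. We choose the orientation so that $\gamma=\nu\iota$. The even normal elements form the rank four bundle
\[L=\{\nu(Y+s\iota):\ Y\in TC,\ s\in\R\},\]
and we set
\[W=(L+LK)\Phi\ \subset\ \operatorname{Hom}(\R^4,S)|_\Sigma .\]

\begin{lemma}\label{pointwise}
Let $\xi=\nu(Y+s\iota)$ be a section of $L$. At a given point, choose $e_1,e_2$ so that $T=A(n+ve_1)$ with $0\le v<1$. Write $Y=y_0n+y_1e_1+y_2e_2$ and
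\[q_1=y_0-vy_1,\qquad q_2=s+vy_2,\qquad x=\sqrt{1-v^2}\,(y_2e_1-y_1e_2).\]
Then
\begin{align}
\omega(\xi\Phi,n\xi\Phi)&=A\big[q_1^2+q_2^2+|x|^2\big],\label{norm}\\
\omega\big(\xi\Phi,\nu n\,e_a\hn_a(\xi\Phi)\big)&=-A\big[(\tr h)q_1^2+2\lambda q_2^2+(h+\lambda\sigma)(x,x)\big].\label{form}
\end{align}
\end{lemma}
\begin{proof}
For $Z=Z_0n+Z_1e_1+Z_2e_2$ and $z\in\R$, we have
\begin{align*}
(Y-s\iota)n&=-y_0+y_1e_1n+y_2e_2n+se_1e_2,\\
A^{-1}(Z+z\iota)T&=-(Z_0-vZ_1)+(Z_1-vZ_0)e_1n+(Z_2+vz)e_2n-(z+vZ_2)e_1e_2 .
\end{align*}
Therefore
\begin{equation}\label{product}
\begin{split}
&\scal\big((Y-s\iota)n(Z+z\iota)T\big)\\
&\qquad=A\big[y_0(Z_0-vZ_1)+y_1(Z_1-vZ_0)+y_2(Z_2+vz)+s(z+vZ_2)\big].
\end{split}
\end{equation}
Since $\bar\xi\nu=Y-s\iota$, formula \eqref{trace} shows that the left hand side of \eqref{norm} is \eqref{product} with $Z=Y$ and $z=s$. This proves \eqref{norm}.

The left hand side of \eqref{form} is $-\scal\big((Y-s\iota)ne_a(\hn_a\xi)K\big)$, to which only the odd tangential part of $(\hn_a\xi)K$ contributes. We compute
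\begin{equation}\label{derivative}
\hn_a\xi=D_a\nu\wedge Y+\big(\nu\wedge D_aY+e_a(s)\gamma\big)+\nu(y_a+se_a\iota).
\end{equation}
The three terms are even tangential, even normal and odd normal, respectively. As $K=T+wT$ and the normal part of $w$ is $\lambda\nu$, the odd tangential part of $(\hn_a\xi)K$ is
\[\big(D_a\nu\wedge Y+\lambda(y_a+se_a\iota)\big)T.\]
In particular, the derivatives of $Y$ and $s$ drop out. Thus the left hand side of \eqref{form} is minus \eqref{product}, with
\[Z+z\iota=e_a(D_a\nu\wedge Y)+\lambda y_ae_a+2\lambda s\iota .\]
Here $D_a\nu=h_{ab}e_b-\alpha_0(e_a)n$, and $\alpha_0(e_a)=v(\lambda\delta_{a1}-h_{a1})$ by \eqref{cylinder}. It follows that
\begin{align*}
Z_1&=(h_{22}+\lambda)y_1-h_{12}y_2,\qquad Z_2=(h_{11}+\lambda)y_2-h_{12}y_1,\\
Z_0&=(\tr h)y_0+\alpha_0(e_1)y_1+\alpha_0(e_2)y_2=(\tr h)q_1+vZ_1,\\
z&=\alpha_0(e_1)y_2-\alpha_0(e_2)y_1+2\lambda s=2\lambda q_2-vZ_2 .
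\end{align*}
The bracket in \eqref{product} becomes $(\tr h)q_1^2+2\lambda q_2^2+(1-v^2)(y_1Z_1+y_2Z_2)$, which is the bracket in \eqref{form}.
\end{proof}

\begin{proposition}\label{boundary}
The bundle $W$ has rank eight, and
\begin{equation}\label{isotropic}
\omega(\Xi,\nu n\,e_a\Xi')=0\quad\text{for all }\Xi,\Xi'\in W.
\end{equation}
For every section $\Xi$ of $W$ and every $\theta\in\R$,
\begin{equation}\label{estimate}
Q(\theta\Phi+\Xi)\le4\pi\theta^2E(\Sigma,X)-\frac12\int_\Sigma(2c-\mu-|\beta|)\,\omega(\Xi,n\Xi).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{killing},
\begin{equation}\label{rules}
\omega(uK\Phi,u'K\Phi)=\omega(u\Phi,u'\Phi),\qquad\omega(u\Phi,u'K\Phi)=\scal(\bar uu').
\end{equation}
Hence $L\Phi$ and $LK\Phi$ are orthogonal for $\omega(\cdot,u\,\cdot)$ whenever $u$ is odd. Taking $u=n$ shows that $W$ has rank eight. For $\xi,\xi'\in L$, the even part of $\bar\xi\nu ne_a\xi'K$ is $\bar\xi\nu ne_a\xi'T$, which is normal. This proves \eqref{isotropic}.

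Write $\Xi=(\xi+\xi'K)\Phi$ with $\xi=\nu(Y+s\iota)$. Since $Q_0$ is symmetric and $\Phi$ is parallel, the terms of $Q_0$ containing $\theta$ vanish. By \eqref{rules} and $\hn K=0$, the integrand of $Q_0(\xi\Phi,\xi'K\Phi)$ is $\scal((Y-s\iota)ne_a\hn_a\xi')$. It vanishes because \eqref{derivative} has no odd tangential part. Lemma \ref{pointwise} and \eqref{rules} now give
\[Q_0(\Xi,\Xi)=Q_0(\xi\Phi,\xi\Phi)+Q_0(\xi'\Phi,\xi'\Phi)\le-\int_\Sigma c\,\omega(\Xi,n\Xi).\]

It remains to treat the last term of \eqref{difference}. The vector $P=\mu n+\beta$ is tangential, so
\[\omega(\Phi,P\Xi)=-\scal(P\xi T)+\scal(P\xi')=0.\]
Next, $\omega(\Phi,P\Phi)=-\langle P,T\rangle$ integrates to $8\pi E(\Sigma,X)$ by Lemma \ref{gauge}. Finally, $|\beta|n-\beta$ is future causal or zero, so $\omega(\Xi,P\Xi)\le(\mu+|\beta|)\,\omega(\Xi,n\Xi)$.
\end{proof}

\section{Positivity of the quasi-local energy}
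Let $M$ be a fill-in of $\Sigma$, with future unit normal $n'$ and outward unit conormal $\nu'$. Being an orientable 3-manifold, $M$ is spin. Along $\Sigma$, the frame $\nu',n'$ is a boost of $\nu,n$, so $\nu'n'=\nu n$. We use the inner product $(\Psi,\Psi')=\omega(\Psi,n'\Psi')$, for which vectors tangent to $M$ act symmetrically. Let $\mathcal D=\sum_iE_i\hn^N_{E_i}$, where $E_i$ is an orthonormal frame of $M$.

Witten's identity with cosmological constant \cite{Wi,GHW,CMT} states that
\begin{equation}\label{witten}
\int_M\Big[|\hn^N\Psi|^2-|\mathcal D\Psi|^2+\frac12(G-3g_N)(n',V_\Psi)\Big]=Q(\Psi).
\end{equation}
Here the derivatives are along $M$, and $V_\Psi$ is the future causal vector defined by $\langle V_\Psi,V\rangle=-\omega(\Psi,V\Psi)$.

We also use the following fact from \cite[Sections 7 and 8]{BB}. For an operator of Dirac type on a compact manifold, suppose the symbol of the induced boundary operator interchanges a subbundle over the boundary with its orthogonal complement. Then this subbundle defines an elliptic boundary condition. The problem is Fredholm from $H^1$ to $L^2$, its cokernel is the kernel of the adjoint problem, and solutions with smooth data are smooth.

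\begin{lemma}\label{index}
The boundary condition $\Psi|_\Sigma\in W$ is elliptic for $\mathcal D$, and the index is zero.
\end{lemma}
\begin{proof}
Let $e$ be a unit tangent vector of $\Sigma$. By \eqref{isotropic} and a count of dimensions, $\nu'eW=W^\perp$. Up to sign, $\nu'e$ is the symbol of the boundary operator, so the condition is elliptic. The formal adjoint $\mathcal D^*$ equals $-\mathcal D$ up to terms of order zero. The adjoint boundary condition is given by $(\nu'W)^\perp=eW$.

Since $\pi_2(GL(4,\R))=0$, the map $\Phi^{-1}\gamma T\Phi$ on $\Sigma$ extends to a smooth map $\mathcal R:M\to GL(4,\R)$. Define a bundle automorphism by $\Theta\Psi=\gamma\Psi\mathcal R$. It anticommutes with vectors, so $\Theta^{-1}\mathcal D^*\Theta-\mathcal D$ has order zero.

Along $\Sigma$ we have $\Theta(u\Phi)=\gamma u\gamma T\Phi$. The element $\gamma T$ anticommutes with $K$. Moreover, $\gamma L\gamma T=LT$ and $eL$ are both the bundle of odd normal elements. Hence $\Theta W=eW$. Thus the problem and its adjoint have the same index, which must be zero.
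\end{proof}

\begin{theorem}\label{positivity}
Suppose $\Sigma$ has a fill-in $M$, and $X$ is an admissible isometric embedding into the AdS spacetime. Then
\[E(\Sigma,X)\ge0.\]
If equality holds, then $X$ extends to an isometric immersion of $M$ into the AdS quadric in $\R^{3,2}$ whose second fundamental form is that of $M$ in $N$.
\end{theorem}
\begin{proof}
Suppose $\mathcal D\Psi=0$ and $\Psi|_\Sigma=\theta\Phi+\Xi$, with $\Xi$ a section of $W$. By \eqref{witten}, \eqref{estimate} and the dominant energy condition,
\begin{equation}\label{main}
\int_M|\hn^N\Psi|^2+\frac12\int_\Sigma(2c-\mu-|\beta|)\,\omega(\Xi,n\Xi)\le4\pi\theta^2E(\Sigma,X).
\end{equation}
If $\theta=0$, then $\Psi$ is parallel and vanishes on $\Sigma$, so $\Psi=0$. By Lemma \ref{index}, the boundary value problem is therefore invertible. We can thus correct a smooth extension of $\Phi|_\Sigma$ to a solution with $\theta=1$, and \eqref{main} gives $E(\Sigma,X)\geq0$.

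If $E(\Sigma,X)=0$, this solution is parallel and equals $\Phi$ on $\Sigma$. In particular, it is invertible on $M$. For $V$ tangent to $M$ and a section $Y$ of $TN|_M$,
\[\hn^N_V\gamma=\gamma V,\qquad\hn^N_V(\gamma Y)=\gamma\big(\nabla^N_VY+\langle V,Y\rangle\big).\]
So the bundle $\gamma(\R\oplus TN)$ is parallel, and conjugation by $\Psi$ carries it to a fixed subspace of $\operatorname{End}(\R^4)$. With the quadratic form $u\mapsto u^2$, this subspace is $\R^{3,2}$. The map $y=\Psi^{-1}\gamma\Psi$ satisfies
\[y^2=-1,\qquad dy(V)=\Psi^{-1}\gamma V\Psi.\]
It is therefore an isometric immersion into the AdS quadric. Its unit normal $\Psi^{-1}\gamma n'\Psi$ has derivative $\Psi^{-1}\gamma(\nabla^N_Vn')\Psi$, so the second fundamental forms agree. In the same way, $\Phi^{-1}\gamma\Phi$ identifies the static chart with the universal cover of this quadric. Under this identification, $y=X$ on $\Sigma$.
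\end{proof}

\section{Local minima of the quasi-local energy}
For a surface $\Sigma_0$ in the reference spacetime with inclusion $X_0$, we now compare $X_0$ with nearby isometric embeddings. In both theorems below, $\mu$ and $\beta$ vanish for $X_0$ and for nearby embeddings congruent to it. These embeddings thus have zero energy.

\begin{theorem}\label{nonstatic}
Let $\Sigma_0$ be a sphere in the AdS spacetime that has a fill-in there, and suppose $c>0$ for $X_0$. Then $E(\Sigma_0,X)\ge0$ for every isometric embedding $X$ sufficiently close to $X_0$ in $C^3$. Equality holds only if $X$ and $X_0$ differ by an isometry of the AdS spacetime.
\end{theorem}
\begin{proof}
The quantities $\mu$, $\beta$ and $c$ depend continuously on the 3-jet of $X$. Hence $X$ is admissible, and Theorem \ref{positivity} applies. In the case of equality, $X$ and $X_0$ extend to immersions of the fill-in with the same first and second fundamental forms, so they are congruent.
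\end{proof}

Remark \ref{examples} gives many such surfaces, including ones far from any static slice. Inside the static slice, the position of the center and the sign of $\kappa$ do not matter for this conclusion. To prove it, we use three results of \cite{CWY}.
\begin{enumerate}
\item[(a)] For any observer, the first variation of $E(\Sigma_0,\cdot)$ at $X_0$ vanishes along variations with $\dot\sigma=0$ \cite[Theorem 5.2 and its proof]{CWY}.
\item[(b)] For $\Sigma_0$ strictly convex in the static slice, the form
\[I(f)=\int_{\Sigma_0}\Big[\frac{(\dv(\Omega^2\nabla f))^2}{\Omega H_0}+\Omega^3(\lambda\sigma-h)(\nabla f,\nabla f)\Big]\]
is non-negative. It vanishes only if $f\frac{\partial}{\partial t}$ is the restriction of a Killing field \cite[Lemma 6.1]{CWY}.
\item[(c)] For such $\Sigma_0$, the second variation of $8\pi E(\Sigma_0,\cdot)$ along a family of isometric embeddings is $I(\dot\tau)$ \cite[proof of Theorem 6.2]{CWY}.
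\end{enumerate}

\begin{theorem}\label{static}
Let $\Sigma_0$ be a strictly convex surface in the static slice of the dS or AdS spacetime. Then $E(\Sigma_0,X)\ge0$ for every isometric embedding $X$ sufficiently close to $X_0$ in $C^3$. Equality holds only if $X$ and $X_0$ differ by an isometry of the reference spacetime.
\end{theorem}
\begin{proof}
By the implicit function theorem, an isometry close to the identity moves $X$ to $X_0+Z$ in static coordinates, where $Z=(f,\widehat Z)$ is $L^2$-orthogonal to the restrictions of the Killing fields. It moves $T$ to a nearby observer $T'$. The space of Killing fields splits into those normal and those tangent to the slice, so $f$ and $\widehat Z$ are separately orthogonal to them. Below, $o(\cdot)$ refers to the limit $X\to X_0$ in $C^3$.

Write $\widehat Z=\widehat Z^\top+\varphi\nu$. The isometric embedding equation has the form
\[\mathcal L\widehat Z:=2\varphi h+L_{\widehat Z^\top}\sigma=\Omega^2df^2+O\big(|\widehat Z|^2+|\nabla\widehat Z|^2+|\widehat Z||df|^2\big),\]
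where the right hand side is a smooth function of $Z$ and $\nabla Z$. As $h>0$, the operator $\mathcal L$ taken modulo $h$ is elliptic of first order in $\widehat Z^\top$. The kernel of $\mathcal L$ consists of Killing fields, by the infinitesimal rigidity of convex surfaces in space forms \cite{Pog}. Hence $\|\widehat Z\|_{H^k}\le C\|\mathcal L\widehat Z\|_{H^k}$ for $k=0,2$.

The case $k=2$ gives $\|\widehat Z\|_{H^2}\le C\|Z\|_{C^3}\|Z\|_{H^2}$. Combining this with the case $k=0$ and the inclusion $H^2\subset W^{1,4}$, we obtain
\begin{equation}\label{small}
\|\widehat Z\|_{H^2}=o(\|f\|_{H^2}),\qquad\|\widehat Z\|_{L^2}\le C\|f\|_{H^2}^2,\qquad\|\mathcal L\widehat Z-\Omega^2df^2\|_{L^1}=o(\|f\|_{H^2}^2).
\end{equation}

With the physical data fixed, the integrands in \eqref{energy} for the observer $T'$ are smooth functions of $T'$ and the 2-jet of $Z$. Taylor's theorem gives
\[8\pi E(\Sigma_0,X)=l_{T'}(Z)+q_{T'}(Z)+o(\|f\|_{H^2}^2),\]
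with $l_{T'}$ linear and $q_{T'}$ quadratic. By (a), $l_{T'}(f,0)=0$. After integration by parts, $l_{T'}$ is the $L^2$ pairing with a smooth section that depends continuously on $T'$. By \eqref{small}, we may therefore replace $l_{T'}(Z)$ by $l_T(0,\widehat Z)$, and $q_{T'}(Z)$ by $q_T(f,0)$. From \eqref{first} and \eqref{energy},
\[l_T(0,\widehat Z)=\frac12\int\Omega\langle\Pi,\mathcal L\widehat Z\rangle,\qquad q_T(f,0)=\frac12\int\Big[\frac{(\dv(\Omega^2\nabla f))^2}{\Omega H_0}-\Omega^3H_0|\nabla f|^2\Big].\]
Thus, in agreement with (c),
\[8\pi E(\Sigma_0,X)=\tfrac12I(f)+o(\|f\|_{H^2}^2).\]
Since $f$ is orthogonal to the kernel of $I$, (b) and the elliptic estimate give $I(f)\ge C^{-1}\|f\|_{H^2}^2$. So the energy is positive unless $f=0$, in which case $Z=0$.
\end{proof}

\section{Surfaces with negative quasi-local energy}
In this section, $\kappa=\pm1$, $U$ is a compact domain in the static slice, and $X$ is the inclusion of $\Sigma=\partial U$. Let $\mathcal M$ be the set of smooth metrics on $U$ with scalar curvature $6\kappa$ that induce $\sigma$ on $\Sigma$. These are time-symmetric vacuum data. If $g\in\mathcal M$ has boundary mean curvature $H_g>0$, its quasi-local energy is $\frac1{8\pi}\int\Omega(H_0-H_g)\,d\Sigma$.

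We construct elements of $\mathcal M$ by making a small dent in $\Sigma$ and then restoring the boundary metric.

\begin{proposition}\label{dent}
Let $x$ be normal coordinates on $\Sigma$ at a point $p$, and let $F\in C_c^\infty(\R^2)$. For small $\epsilon>0$, there is $g\in\mathcal M$ such that $H_g=H_0-(\Delta F)(x/\epsilon)+o(1)$ uniformly on $\Sigma$, and
\[\int_\Sigma\Omega(H_0-H_g)\,d\Sigma=\epsilon^4\Omega(p)\,\mathcal G(F)+o(\epsilon^4),\]
where
\[\mathcal G(F)=\int_{\R^2}\Big[\frac12\Pi_p(\nabla F,\nabla F)-\frac14|\nabla F|^2\Delta F\Big].\]
\end{proposition}
\begin{proof}
Put $f=\epsilon^2F(x/\epsilon)$. For $0\le s\le1$, let $\Sigma_s$ be the normal graph of $sf$ over $\Sigma$. Its geometric quantities carry the subscript $s$ and are pulled back to $\Sigma$. They depend on $s$ only in a disc of area $O(\epsilon^2)$, where
\begin{equation}\label{graph}
\begin{aligned}
\dot\sigma_s&=2fh+2s\,df^2+O(\epsilon^4),&\qquad\dot\Omega_s&=\lambda\Omega f+O(\epsilon^4),\\
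h_s&=h-s\nabla^2f+O(\epsilon),&\lambda_s&=\lambda+O(\epsilon).
\end{aligned}
\end{equation}

Let $U_1$ be the domain bounded by $\Sigma_1$. In Fermi coordinates $(x,z)$, set $\ell=\chi(z/\epsilon)(\sigma-\sigma_1)$, where $\chi$ is a cutoff function equal to $1$ near $0$. The metric $\tilde g=g_0+\ell$ induces $\sigma$ on $\Sigma_1$. The tensor $\ell$ is supported in a ball of radius $O(\epsilon)$, and its derivatives of order $k$ are $O(\epsilon^{2-k})$. On this support,
\[\varrho:=R_{\tilde g}-6\kappa=\dot R+O(\epsilon^2)=O(1),\qquad H_{\tilde g}-H_1=\dot H+O(\epsilon^3)=O(\epsilon).\]
Applying \eqref{linear} on $U_1$, we get
\begin{equation}\label{step1}
\int_{U_1}\Omega\varrho+\int_\Sigma\Omega_1\big[2(H_{\tilde g}-H_1)+\langle h_1-\lambda_1\sigma_1,\sigma-\sigma_1\rangle\big]d\Sigma=O(\epsilon^5).
\end{equation}

Next we take $g=(1+u)^4\tilde g$ with $u=0$ on $\Sigma_1$. The condition $R_g=6\kappa$ reads
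\begin{equation}\label{conformal}
8(\Delta_{\tilde g}+3\kappa)u=\varrho(1+u)-6\kappa\big((1+u)^5-1-5u\big).
\end{equation}
The Dirichlet operator $-(\Delta_{g_0}+3\kappa)$ is positive on $U$, because $\Omega$ is a solution that is positive up to the boundary. Pull back by diffeomorphisms $U\to U_1$ that extend the graph map, are bounded in $C^2$, and tend to the identity in $C^1$. The metrics $\tilde g$ are then bounded in $C^1$ and tend to $g_0$ in $C^0$. So the positivity and the $W^{2,4}$ estimates are uniform in $\epsilon$.

As $\|\varrho\|_{L^q}=O(\epsilon^{3/q})$, the contraction principle gives a solution of \eqref{conformal} with $\|u\|_{W^{2,4}}=O(\epsilon^{3/4})$. It is smooth by elliptic regularity. In particular $u\to0$ in $C^1$, and
\[H_g=H_{\tilde g}+4\partial_\nu u=H_1+o(1).\]
Testing \eqref{conformal} with $u$ gives $\|u\|_{H^1}\le C\|\varrho\|_{L^{6/5}}=O(\epsilon^{5/2})$. Hence $\int u^2$ and $\int_{\operatorname{supp}\ell}|u|$ are $O(\epsilon^5)$. The function $(\Delta_{\tilde g}+3\kappa)\Omega$ is bounded and vanishes outside the support of $\ell$. Testing \eqref{conformal} with $\Omega$ therefore gives
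\[2\int_\Sigma\Omega_1(H_g-H_{\tilde g})\,d\Sigma=\int_{U_1}\Omega\varrho+O(\epsilon^5).\]

We combine this with \eqref{step1} and use $d\Sigma=(1-\frac12\tr(\sigma_1-\sigma)+O(\epsilon^4))\,d\Sigma_1$ on the disc. Since $\int|\Omega_1-\Omega|=O(\epsilon^4)$, the result is
\[\int\Omega H_g\,d\Sigma=\int\Omega_1H_1\,d\Sigma_1-\int\Big[(\Omega_1-\Omega)H_1+\frac12\Omega\langle\Pi_1,\sigma_1-\sigma\rangle\Big]d\Sigma+o(\epsilon^4).\]
Integrating \eqref{first} over $0\le s\le1$, we conclude that
\[\int\Omega(H_0-H_g)\,d\Sigma=\int_0^1\!\!\int\Big[\dot\Omega_s(H_1-H_s)+\frac12\Omega\langle\Pi_1-\Pi_s,\dot\sigma_s\rangle\Big]d\Sigma\,ds+o(\epsilon^4).\]
Let $P_{ab}=(\Delta F)\delta_{ab}-F_{ab}$. By \eqref{graph} and rescaling, the right hand side is
\[-\epsilon^4\Omega(p)\int_{\R^2}\Big[\frac12\lambda(p)F\Delta F+\frac12F\langle P,h_p\rangle+\frac16P(\nabla F,\nabla F)\Big]+o(\epsilon^4).\]
The first two terms integrate to $-\frac12\int\Pi_p(\nabla F,\nabla F)$, and $\int P(\nabla F,\nabla F)=\frac32\int|\nabla F|^2\Delta F$.
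\end{proof}

\begin{theorem}\label{negative}
Suppose $H_0>0$ on $\Sigma$.
\begin{enumerate}
\item[(i)] If $h_{\min}+\lambda<0$ at some point, then for every $\delta>0$ there is $g\in\mathcal M$ with $H_g>0$, $|H_g-H_0|<\delta$ and negative quasi-local energy.
\item[(ii)] If $H_0+3\lambda<0$ at some point, then there is $g\in\mathcal M$ with $H_g>0$ and negative quasi-local energy.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p$ be the point in question. In case (i), $\Pi_p$ has a negative eigenvalue. Stretching a bump function along the other eigendirection gives $F$ with $\int\Pi_p(\nabla F,\nabla F)<0$. Every small nonzero multiple of $F$ then has $\mathcal G<0$, and Proposition \ref{dent} applies.

In case (ii), choose $m$ with $\max\{0,3H_0+6\lambda\}<m<H_0$ at $p$. Let $F$ be radial and compactly supported, with $F'(r)=\frac m2r\chi(r)$. Here $\chi$ is smooth and non-increasing, equal to $1$ for $r\le1$ and to $0$ for $r\geq1+\eta$. Then $\Delta F\le m$, so $H_g>0$ for small $\epsilon$. As $\eta\to0$,
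\[\int|\nabla F|^2\to\frac{\pi m^2}8,\qquad\int|\nabla F|^2\Delta F=\frac{4\pi}3\int_0^\infty(F')^3dr\to\frac{\pi m^3}{24}.\]
Since $\tr\Pi=H_0+2\lambda$, we find $\mathcal G(F)\to\frac{\pi m^2}{32}\big(H_0+2\lambda-\frac m3\big)<0$.
\end{proof}

For a mean convex sphere in $\mathbb H^3$ with $\lambda>0$, Theorems \ref{positivity} and \ref{negative} identify the exact threshold. If $h+\lambda\sigma>0$, the energy is non-negative for all fill-ins with $(|H|,\alpha_H)$ uniformly close to $(H_0,0)$. If $h+\lambda\sigma$ has a negative eigenvalue, this fails. In the dS spacetime, part (i) applies to all centered spheres of radius greater than $\pi/4$.

Let $\mathbf X$ be the position vector of $\mathbb H^3\subset\R^{3,1}$. The conjecture of Shi and Tam asserts that $\int(H_0-H_g)\mathbf X\,d\Sigma$ is future causal or zero whenever $\Sigma$ is strictly convex, $R_g\ge-6$ and $H_g>0$.

\begin{corollary}\label{conjecture}
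Let $\Sigma\subset\mathbb H^3$ be strictly convex, and suppose that $h_{\min}<1$ or $H_0<3$ at some point. Then there is $g\in\mathcal M$ with $H_g>0$ for which $\int(H_0-H_g)\mathbf X\,d\Sigma$ is spacelike. This applies to every geodesic sphere whose radius $R$ satisfies $\coth R<\frac32$.
\end{corollary}
\begin{proof}
Place the center $o$ at distance $d$ along the outward normal geodesic from the given point. Then $\lambda=-\tanh d$ at that point, and Theorem \ref{negative} applies for large $d$. As $\Omega=-\langle\mathbf X,o\rangle$, the vector in question has positive inner product with $o$. By the theorem of \cite{ST} quoted in Section 1, its inner product with the points enclosed by $\Sigma$ is non-positive. It is therefore spacelike.
\end{proof}

\section{A critical point that is not a local minimum}
Consider data with $\alpha_H=0$ and $|H|<H_0$, where $H_0$ is the mean curvature of a convex isometric embedding into $\mathbb H^3$. The critical point of \cite[Theorem 6.3(i)]{CWY} is the embedding into $\mathbb H^3$ that minimizes $\int\Omega(H_0-|H|)\,d\Sigma$. Denote the metric of the unit sphere by $\tilde\sigma$.

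\begin{theorem}\label{saddle}
For every $\delta>0$, there are data $(r^2\tilde\sigma,|H|,0)$ with $0<H_0-|H|<\delta$ for which this critical point is not a local minimum. The second variation of the energy is negative along a family of isometric embeddings into the AdS spacetime.
\end{theorem}
\begin{proof}
Derivatives and integrals in this proof refer to the unit sphere in $\R^3$. Let $f=x_1^2-x_2^2$ and $\zeta=\frac23(1-2x_3^2+f^2)$. We have
\[\Delta f=-6f,\qquad|\nabla f|^2=4(1-x_3^2-f^2),\qquad\det\nabla^2f=8f^2-4x_3^2,\]
and hence
\begin{equation}\label{zeta}
(\Delta+2)\zeta=|\nabla f|^2-\det\nabla^2f,\qquad\zeta+\tfrac12|\nabla f|^2=\tfrac23(4-5x_3^2-2f^2).
\end{equation}
Note that $\int_0^1z^8(4-5z^2)\,dz=-\frac1{99}$. Thus, for small $\eta>0$, the function $m=\eta(x_3^8+\eta)$ satisfies $0<m<\min\{\delta,1\}$ and
\begin{equation}\label{sign}
\int m\big(\zeta+\tfrac12|\nabla f|^2\big)<0.
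\end{equation}

Let $\Sigma_0\subset\mathbb H^3$ be the centered sphere of area radius $r$. On it, $\Omega$ equals $\Omega_0=\sqrt{1+r^2}$, and $H_0=2\Omega_0/r>2$. Let $\Sigma$ have the data $(r^2\tilde\sigma,H_0-m,0)$. Since $m$ is positive and even, the inclusion of $\Sigma_0$ is the critical point in question.

Consider the graph over the unit sphere with time function $srf/\Omega_0$ and area radius $r(1+u)$. Its induced metric is $r^2$ times
\[(1+u)^2\tilde\sigma+\frac{du^2}{1+r^2(1+u)^2}-s^2\,\frac{1+r^2(1+u)^2}{\Omega_0^2}\,df^2 .\]
By the Gauss equation, the curvature of this metric is an operator of second order in $u$. Its linearization at $u=0$, $s=0$ is $-(\Delta+2)$, which is invertible on H\"older spaces of even functions. At $u=0$, the curvature is $1+s^2(|\nabla f|^2-\det\nabla^2f)+O(s^4)$. By the implicit function theorem and \eqref{zeta}, there is a family $u=s^2\zeta+O(s^3)$ for which the curvature is $1$.

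Reparametrizing by exponential maps, we obtain a family $X_s$ of isometric embeddings of $r^2\tilde\sigma$, starting from the inclusion. Since $A$ and $B$ are constant at $s=0$, the reparametrization does not affect the expansions
\[A=\Omega_0+s^2\Omega_0\Big(\frac{r^2}{\Omega_0^2}\zeta+\frac12|\nabla f|^2\Big)+O(s^3),\qquad B=\frac{s\Omega_0}r\Delta f+O(s^2).\]
By \eqref{energy},
\[8\pi E(\Sigma,X_s)=8\pi E(\Sigma_0,X_s)+r^2\int m\Big[A+\frac{B^2}{2AH_0(H_0-m)}\Big]+O(s^3).\]
By (c) of Section 5, the coefficient of $s^2$ in the first term on the right is
\[\tfrac12I(rf/\Omega_0)=\frac r4\int\big[(\Delta f)^2-2|\nabla f|^2\big].\]
So the coefficient of $s^2$ in $8\pi E(\Sigma,X_s)$ is
\[r^3\int m\big(\zeta+\tfrac12|\nabla f|^2\big)+O(r)\qquad\text{as }r\to\infty.\]
By \eqref{sign}, it is negative for large $r$.
\end{proof}

\end{document}
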